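\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\newcommand{\pf}{\noindent{\em Proof.}\ }
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\sub}[1]{\bigskip\noindent{\em #1}\medskip}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Dw}{\mathcal{P}}
\newcommand{\lam}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pol}{\operatorname{pol}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{Poles and Values of the Unit Roots\\
along the Dwork Family of Calabi-Yau Varieties}
\author{Claude}
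\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sharpen Yu's $p$-adic analytic formula for the unit root of the Dwork
family. We find the exact order of its poles along the Hasse locus modulo
every power of $p$, and the closure of its set of values, in every
dimension and for every good prime. The joint monodromy group of the unit
roots of all slopes is shown to be open, and is computed for large $p$.
\end{abstract}

\section{Introduction}

We begin with elliptic curves, for which our questions have classical
answers.

\sub{(a) The Legendre family}

Let $p$ be odd, let $F={}_2F_1(\frac12,\frac12;1;x)$, and let $H$ be the
part of $F$ of degree less than $p$. Dwork \cite{Dwork} proved that
$F(x)/F(x^p)$ is a $p$-adic limit of rational functions whose denominators
are powers of $H$. Up to sign, its values give the unit roots of the
ordinary Legendre curves.

Two theorems of Igusa describe the points that this formula leaves out.
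The roots of $H$ modulo $p$ are simple \cite{Igusa1}. At each of them the
unit root character maps the inertia group onto $\ZZ_p^\times$, with
ramification breaks $(p+1)(1+p+\dots+p^{s-1})$ (\cite{Igusa2}; see also
\cite{Katz_Mod}, \S 4.3). Hence the unit roots are equidistributed in
$\ZZ_p^\times$.

\sub{(b) The Dwork family}

Fix $n\geq2$, put $N=n+1$ and $g=\lfloor n/2\rfloor$, and let $p$ be a
prime not dividing $N$.

\medskip\noindent{\em Definition.}
The {\em Dwork family} consists of the hypersurfaces $V_t\subset\PP^n$
given by
\[ \Dw_t(X)=X_1^N+\dots+X_N^N-NtX_1\cdots X_N=0. \]
From now on we set
\[ F(x)=\sum_{r\geq0}a_rx^r,\qquad a_r=\frac{(Nr)!}{r!^N N^{Nr}},\qquad
   f(x)=\frac{F(x)}{F(x^p)}. \]
The {\em Hasse invariant} is $H=\sum_{r<p}a_rx^r$, usually taken modulo $p$.

\medskip
The main theorem of Yu (\cite{Yu}, Theorem 4.3) has two parts. First, $f$
lies in the $p$-adic completion of $\ZZ_p[x,(x(1-x)H)^{-1}]$. Second, let
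$q=p^r$, $t\in\FF_q^\times$ and $\lam=t^{-N}\neq1$. If $H(\lam)\neq0$, then
the unit root of $V_t$ is
\begin{equation}\label{Yu}
\pi_\lam=f(\hat\lam)f(\hat\lam^p)\cdots f(\hat\lam^{p^{r-1}}),
\end{equation}
where $\hat\lam$ is the Teichm\"uller lifting. We make both parts sharp.
Unlike in the elliptic case, $H$ can have multiple roots, and the formal
group of $V_t$ can have infinite height.

For the first part, note that $H$ has roots only if $p>N$. In \S\ref{Prel}
we write down two more polynomials $B,H_2\in\FF_p[x]$. We prove that for
every root $\lam$ of $H$ and every $s\geq1$, the pole of $f$ modulo
$p^{s+1}$ at $\hat\lam$ has order exactly
\[ p+(p-1+2\ord_\lam H-\ord_\lam H_2)(p+p^2+\dots+p^{s-1})-\ord_\lam B. \]
We also compute the pole at infinity and the poles of $F'/F$ at the roots
of $H$ (Theorem \ref{poles}).

For the second part, we prove that the numbers (\ref{Yu}) are
equidistributed in
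\[ 1+N!\,\ZZ_p\quad\text{if }p<N,\qquad\qquad
   (\ZZ_p^\times)^{m_H}\quad\text{if }p>N, \]
where $m_H$ is the greatest common divisor of the multiplicities of the
roots of $H$ (Theorem \ref{values}).

We then treat all slopes together. For general $t$, the invariant part of
$H^{n-1}(V_t)$ has Frobenius eigenvalues $q^{i-1}\rho_i(t)$,
$1\leq i\leq n$, where the $\rho_i(t)$ are $p$-adic units,
$\rho_1(t)=\pi_\lam$, and $\rho_i\rho_{n+1-i}=1$. Let
$\Gamma\subset\ZZ_p^\times\times\dots\times\ZZ_p^\times$ be the geometric
monodromy group of $(\rho_1,\dots,\rho_g)$. We show that $\Gamma$ is open
for all $n$ and $p$ (Theorem \ref{open}). For $p\geq p_0(n)$ it is the whole
product, except when $n$ is odd and $(-1)^g(g+1)$ is a square modulo $p$;
then it has index two (Theorem \ref{Igusa}). This last statement fails for
$(n,p)=(6,17)$, so the condition $p>N$ would not suffice. We do not compute
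$p_0(n)$, and for $n\geq4$ and $p<p_0(n)$ we do not determine the index of
$\Gamma$.

Three methods are used.
\begin{enumerate}
\item[(I)] We solve the Frobenius equation of the unit root line near a
root of $H$, one power of $p$ at a time, and identify the most polar term
at each step (\S\ref{Sec_poles}).
\item[(II)] We show by Stepanov's method that the Hasse invariants of
different slopes have few common roots. Method (I) then produces enough
inertia to generate $\Gamma$ (\S\ref{Sec_Step}).
\item[(III)] For arbitrary $p$ we apply a transcendence theorem to the
Frobenius eigenvalues (\S\ref{Sec_open}).
\end{enumerate}

Formula (\ref{Yu}) has been extended to many other families, for instance
in \cite{AS} and in the series of papers ending with \cite{BV}, where
higher Hasse-Witt determinants also appear. The full Frobenius matrix of a
hypergeometric equation is described in \cite{Ked}. The closest results to
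Theorem \ref{poles} are the logarithmic decay estimates of Dwork and
Sperber \cite{DS} and the work of Kramer-Miller \cite{KM}. They apply to
general unit root crystals and give the rate of growth of the poles and of
the ramification, but not their exact values. The image of $\rho_1$ modulo
$p$ is the Galois group of $F$ modulo $p$. Such groups are studied in
\cite{CFV}, where they are computed for a number of series of order two and
three. D'Addezio \cite{DA} determines the algebraic monodromy group
attached to a slope filtration. This concerns Zariski closures, and a
Zariski dense subgroup of a $p$-adic torus of rank at least two need not be
open. Stepanov's method was applied to truncated series in \cite{HB} and
\cite{GW}, there to count roots in $\FF_p$. The use of transcendence for
abelian $p$-adic representations goes back to Serre (\cite{Serre},
Chapter III).

\section{Preliminary}\label{Prel}

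We write $k=\bar\FF_p$, $W=W(k)$, $\theta=x\frac{d}{dx}$, and
\[ L=\theta^n-x\prod_{i=1}^n\Big(\theta+\frac iN\Big),\qquad
   [s]=1+p+\dots+p^{s-1},\qquad [0]=0. \]
The group of $m$-th powers in $\ZZ_p^\times$ is denoted by
$(\ZZ_p^\times)^m$.

\sub{(a) Hasse invariants}

Suppose $p>N$, and put $d_i=\lfloor ip/N\rfloor$. For $0\leq r<p$ let
\[ a_r(\ve)=\frac{(\ve+\frac1N)_r\cdots(\ve+\frac nN)_r}{(\ve+1)_r^n}
   \in\ZZ_p[[\ve]], \]
so that $a_r(0)=a_r$. The numerator is the product of the $\ve+b/N$ with
$0<b<Nr$ and $N\nmid b$. Hence
\begin{equation}\label{factor}
a_r(\ve)=(\text{a unit})\cdot\prod_{l=1}^{\lfloor Nr/p\rfloor}
   \Big(\ve+\frac{lp}{N}\Big).
\end{equation}
Define $v_{li}\in\FF_p[x]$ by
\[ \sum_{r<p}(r+\ve)^la_r(\ve)x^r\equiv\sum_{i\geq0}v_{li}\,\ve^i \pmod p, \]
and put
\[ H_j=\det(v_{li})_{0\leq l,i<j}\quad(0\leq j\leq n),\qquad
   B=v_{01}+\frac{N-N^p}{p}H. \]
Thus $H_0=1$, $H_1=H$ and $H_2=H^2+H\theta B-B\theta H$.

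\begin{Lemma}\label{degree}
{\rm (i)} We have $H_j(0)=1$, $\deg H_j=d_1+\dots+d_j$ and $\deg B=d_2$.

\noindent{\rm (ii)} The operator $L$ annihilates
$\sum_{r<p}a_r(\ve)x^{r+\ve}$ modulo $(p,\ve^n)$.
\end{Lemma}

\pf
(i) At $x=0$ the matrix $(v_{li})$ is the identity. By (\ref{factor}), its
$i$-th column has degree $d_{i+1}$ for $i<n$, and the leading coefficient
of this column is a nonzero multiple of $(d_{i+1}^{\,l})_l$. The $d_i$ are
distinct modulo $p$, so the Vandermonde determinant does not vanish.

(ii) The sum telescopes, leaving multiples of $x^\ve$ and $x^{p+\ve}$. The
first coefficient is $\ve^n$. The second contains the $n$ factors
$\ve+lp/N$, $1\leq l\leq n$.
\qed

\sub{(b) Cohomology}

Let $\TT=\mathbb{G}_m\setminus\mu_N$, with coordinate $t$, and put
$x=t^{-N}$. Let $\MM$ be the part of the primitive cohomology of degree
$n-1$ of the family over $\TT$ that is fixed by all
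$(\zeta_i)\in\mu_N^N$ with $\prod\zeta_i=1$. It has rank $n$, and the cup
product $\langle\ ,\ \rangle$ is a perfect pairing on it. We use the
following known facts.
\begin{enumerate}
\item[(M1)] Let $\nabla=\nabla(\theta)$ be the Gauss-Manin derivation in
characteristic zero. The class $\eta=t\,{\rm Res}(\Omega/\Dw_t)$, where
$\Omega$ is the standard form on $\PP^n$, is annihilated by $L$. The
classes $\eta,\dots,\nabla^{j-1}\eta$ form a basis of $\Fil^{n-j}$
(\cite{Yu}, \S 2).
\item[(M2)] The Zariski closure of the geometric monodromy group of $\MM$
has identity component $G={\rm Sp}_n$ for even $n$, and $G={\rm SO}_n$ for
odd $n$. This holds over $\CC$, and for $\ell$-adic cohomology in every
characteristic prime to $N\ell$ (\cite{BH}; \cite{Katz_AL}, \S 8).
\item[(M3)] At $t\in\TT(\FF_q)$, the characteristic polynomial of Frobenius
on $\MM$ has rational coefficients, and it is the same in crystalline and
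in $\ell$-adic cohomology \cite{KMe}.
\end{enumerate}

The generic slopes of $\MM$ in characteristic $p$ are $0,1,\dots,n-1$.
Indeed, the smallest is $0$ by (\ref{Yu}), and the largest is $n-1$ by
duality. Moreover $\MM$ is irreducible by (M2), and consecutive generic
slopes of an indecomposable local system differ by at most one (\cite{DK},
Theorem 1.3.3).

Let $U\subset\TT_{\FF_p}$ be the open set where these slopes occur. The
slope filtration over $U$ gives characters
$\rho_i:\pi_1(U)\to\ZZ_p^\times$. If $\rho_i(t)$ denotes the value at the
geometric Frobenius of $t\in U(\FF_q)$, then the eigenvalues at $t$ are
$q^{i-1}\rho_i(t)$. We let $\Gamma$ and $\Gamma_1$ be the images of
$\pi_1(U_k)$ under $(\rho_1,\dots,\rho_g)$ and $\rho_1$, respectively.

\sub{(c) Characters}

Let $R$ be a $p$-adically complete flat lifting of a smooth affine curve
or of $k((z))$, with a Frobenius lifting $\sigma$. A unit $h\in R$ defines
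a character $\rho_h:\pi_1(\Spec R/p)\to\ZZ_p^\times$, which depends
multiplicatively on $h$ (\cite{Katz_Mod}, \S 4.1). It is trivial modulo
$p^s$ if and only if $h\equiv y/y^\sigma\pmod{p^s}$ for a unit $y$. Modulo
$p$ it is, up to inversion, the Kummer character of $h^{1/(p-1)}$. Its
value at a closed point is the norm of the value of $h$ at the
Teichm\"uller lifting.

\section{Poles along the Hasse locus}\label{Sec_poles}

In this section we solve a general Frobenius equation locally, and then
show that $F$ satisfies an equation of this type.

\sub{(a) A local computation}

Let $p$ be odd. Fix $\lam\in k^\times$, put $z=x-\hat\lam$, and let $\EE$
be the $p$-adic completion of $W((z))$. Extend the Frobenius of $W$ to
$\EE$ by $\sigma(x)=x^p$, so that $\sigma(z)\in z^p+pzW[z]$.

For $h\in\EE$, let $\pol_s(h)$ be the order of the pole of the Laurent
series $h$ modulo $p^{s+1}$. If $\pol_a(h)\leq c_a$ for all $a\leq s$, then
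$h$ lies in $\sum_{a\leq s}p^az^{-c_a}W[[z]]$ modulo $p^{s+1}$. For
$h\in W[[z]]$, let $\ord h$ be the order of vanishing of $h$ modulo $p$.

\begin{Prop}\label{local}
Let $f\in\EE^\times$, and let $w_0=1,w_1,w_2,\dots$ be a finite or infinite
sequence in $\EE$ such that
\begin{equation}\label{Frob}
w_1=\frac{\theta f}{f}+pw_1^\sigma,\qquad
fw_i=\sum_l\Phi_{il}\,w_l^\sigma\quad\text{for all }i.
\end{equation}
Here $\Phi_{il}\in W[[z]]$ tends to $0$ $p$-adically as $l\to\infty$, and
it is divisible by $p$ for $l=1$ and by $p^2$ for $l\geq2$. Put
\[ m=\ord\Phi_{00},\qquad \mu=\ord\frac{\Phi_{01}}{p},\qquad
   \nu=\ord\frac{\Phi_{00}\Phi_{11}-\Phi_{01}\Phi_{10}}{p}, \]
and assume $0<m<p$ and $\nu<p$. Let $\kappa=p-1+2m-\nu$ and
$u_s=\kappa[s]$. Then
\begin{enumerate}
\item[{\rm (i)}] $\pol_s(w_1)=u_s+1$ for all $s\geq0$;
\item[{\rm (ii)}] if $\mu<p$, then $\pol_s(f)=p(u_{s-1}+1)-\mu$ for all
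$s\geq1$;
\item[{\rm (iii)}] the image of $\rho_f$ is $(\ZZ_p^\times)^m$.
\end{enumerate}
\end{Prop}

\pf
Note that $\kappa\geq2m\geq2$ and $u_s=pu_{s-1}+\kappa$. We prove by
induction on $s$ that
\begin{equation}\label{ind}
\pol_s(w_1)=u_s+1,\qquad \pol_s(w_i)\leq u_{s+1}\quad\text{for all }i.
\end{equation}
Modulo $p$ we have $w_1\equiv\theta\Phi_{00}/\Phi_{00}$ and
$w_i\equiv\Phi_{i0}/\Phi_{00}$, which gives the case $s=0$. Let $s\geq1$,
and assume (\ref{ind}) for all smaller indices. Put $b_a=p(u_{a-1}+1)$.

{\em Step 1.} Consider a convergent sum $\Sigma=\sum_lP_lw_l^\sigma$ with
$P_l\in W[[z]]$, where $p$ divides $P_0$ and $P_1$, and $p^2$ divides the
other $P_l$. We claim that for $1\leq a\leq s$,
\begin{equation}\label{sum}
\pol_a(\Sigma)\leq b_a,\quad\text{and}\quad
\pol_a(\Sigma)=b_a-\ord(P_1/p)\ \text{ if }\ \ord(P_1/p)<p.
\end{equation}
Call a term $p^cz^{-d}h$, with $h\in W[[z]]$, $c<a$ and $d\geq0$,
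{\em small} if $d+(a-1-c)\leq u_{a-1}$. We have
$u_c+1+(a-1-c)\leq u_{a-1}$ for $c<a-1$, because $\kappa\geq2$. By the
induction hypothesis, each $pw_l$ is therefore a sum of small terms modulo
$p^a$, and
\[ w_1\equiv\alpha\,p^{a-1}z^{-u_{a-1}-1}+(\text{small terms})\pmod{p^a},
   \qquad\alpha\in W^\times. \]
The binomial expansion of $\sigma(z)^{-d}$ shows that $\sigma(p^cz^{-d}h)$
has a pole of order at most $p(d+a-1-c)$ modulo $p^a$. For a small term
this is at most $b_a-p$. So modulo $p^{a+1}$, the sum $\Sigma$ differs from
$\alpha^\sigma p^{a-1}P_1z^{-b_a}$ by a series with a pole of order at most
$b_a-p$. This proves (\ref{sum}).

{\em Step 2.} Choose $\tilde H\in z^mW[[z]]^\times$ congruent to
$\Phi_{00}$ modulo $p$, and put
\[ \varphi=f-\tilde H,\qquad
   \chi_i=\tilde Hfw_i-\Phi_{i0}f
   =\sum_l(\tilde H\Phi_{il}-\Phi_{i0}\Phi_{0l})\,w_l^\sigma. \]
Step 1 applies to $\varphi$ and to every $\chi_i$. For $\varphi$ it gives
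the formula in (ii) for the index $s$, and also
\begin{equation}\label{phi}
\pol_a(\varphi/\tilde H)\leq b_a+m<p(u_{a-1}+2)\leq pu_a
\qquad(1\leq a\leq s).
\end{equation}
Since $b_a+2m-\nu=u_a+1$, it gives further
\[ \pol_a(\chi_1/\tilde H^2)=u_a+1,\qquad
   \pol_a(\chi_i/\tilde H^2)\leq u_a+1+\nu\qquad(1\leq a\leq s). \]
Now
\[ w_i=\frac{\Phi_{i0}}{\tilde H}+\frac{\chi_i}{\tilde H^2}
   \sum_{l\geq0}\Big(-\frac{\varphi}{\tilde H}\Big)^l. \]
The first summand has a pole of order at most $m\leq u_s$. For $c\geq1$ we
have $u_{c+a}-u_c=p^cu_a\geq pu_a$. So (\ref{phi}) has the following
consequence: if $h\in p\EE$ satisfies $\pol_a(h)\leq u_a+C$ for all
$a\leq s$, then $h\varphi/\tilde H$ satisfies these inequalities strictly.
Hence the term $l=0$ determines $\pol_s(w_1)=u_s+1$, and
$\pol_s(w_i)\leq u_s+1+\nu\leq u_{s+1}$. This completes the induction and
proves (i) and (ii).

{\em Step 3.} By Kummer theory, the image of $\rho_f$ modulo $p$ is the
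group of $m$-th powers. For (iii) it remains to show that $\rho_f^{p-1}$
is nontrivial modulo $p^2$. Suppose that
$f^{p-1}\equiv y/y^\sigma\pmod{p^2}$. Comparing orders modulo $p$, we may
write $y=z^{-m}y_0(1+pv)$ with $y_0\in W[[z]]^\times$ and $v\in k((z))$.
Then, modulo $p^2$ and up to a unit of $W[[z]]$,
\[ 1+p(v-v^p)=(1+\varphi/\tilde H)^{p-1}\big(z^p/\sigma(z)\big)^m. \]
The right side has a pole of order at most $p+m<2p$, so $v$ has at most a
simple pole. Thus $\pol_1(\theta y/y)\leq2$. On the other hand, logarithmic
differentiation shows that $(p-1)w_1-\theta y/y$ is annihilated by
$1-p\sigma$ modulo $p^2$, hence vanishes modulo $p^2$. This contradicts
$\pol_1(w_1)=\kappa+1\geq3$.
\qed

\sub{(b) The poles of $f$}

Let $p>N$, so that $p\geq5$. Write $\ZZ_p\langle T\rangle$ for the ring of
power series whose coefficients tend to zero. The next lemma is a form of
Dwork's splitting of the coefficients (\cite{Dwork}, \S 1; cf.\
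\cite{LTYZ}).

\begin{Lemma}\label{split}
There is $Q\in\ZZ_p\langle T\rangle$ with
$Q\equiv1+(N-N^p)T\pmod{p^2}$ such that the series $Q_r(T)=Q(T)a_r(pT)$
satisfy $a_{bp+r}=Q_r(b)\,a_b$ for all $b\geq0$ and $0\leq r<p$.
\end{Lemma}

\pf
As $a_{bp+r}=a_r(bp)\,a_{bp}$, it is enough to treat $r=0$. We have
$(bp)!=p^b\,b!\,(p-1)!^b\exp\Lambda(b)$, where
\[ \Lambda(b)=\sum_{j\geq1}\frac{(-1)^{j-1}p^j}{j}
   \Big(\sum_{i=1}^{p-1}i^{-j}\Big)\Big(\sum_{l=0}^{b-1}l^j\Big). \]
The last factor is an integral combination of the polynomials
$b(b-1)\cdots(b-i)/(i+1)$ with $i\leq j$. So the $j$-th term is a
polynomial in $b$ whose coefficients have valuation at least
$j-v_p(j)-\lfloor\log(j+1)/\log p\rfloor$. This tends to infinity and is at
least $2$ for $j\geq2$. For $j=1$ we use $\sum i^{-1}\equiv0\pmod p$. Thus
$\Lambda\in p^2\ZZ_p\langle T\rangle$, and we take
\[ Q(T)=\exp\big(\Lambda(NT)-N\Lambda(T)-NT\log N^{p-1}\big). \]
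\qed

\begin{Thm}\label{poles}
Let $p>N$ and $s\geq1$. Then $f$ and $F'/F$ lie in the $p$-adic completion
of $\ZZ_p[x,H^{-1}]$, and the following hold modulo $p^{s+1}$.
\begin{enumerate}
\item[{\rm (1)}] Let $\lam\in k$ be a root of $H$, and put
$\kappa_\lam=p-1+2\ord_\lam H-\ord_\lam H_2$. The poles of $f$ and $F'/F$
at $\hat\lam$ have orders exactly
\[ p+p\kappa_\lam[s-1]-\ord_\lam B\qquad\text{and}\qquad
   \kappa_\lam[s]+1. \]
\item[{\rm (2)}] The pole of $f$ at infinity has order $d_1$ if
$p\equiv1\pmod N$, and order $d_1+(d_2-d_1)[s]$ otherwise.
\end{enumerate}
\end{Thm}

\pf
Put $w_i=\theta^iF/F$, and define $\Phi_{il}\in\ZZ_p[x]$ by
\[ \sum_l\Phi_{il}T^l=\sum_{r<p}(pT+r)^iQ_r(T)x^r. \]
Lemma \ref{split} gives $\theta^iF=\sum_l\Phi_{il}\cdot(\theta^lF)(x^p)$.
So (\ref{Frob}) holds in $\ZZ_p[[x]]$, with the required divisibilities.
Modulo $p$ we have
\[ \Phi_{00}\equiv H,\quad\Phi_{10}\equiv\theta H,\quad
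   \Phi_{01}/p\equiv B,\quad\Phi_{11}/p\equiv H+\theta B. \]
If all $w_l$ lie in $\ZZ_p[x,H^{-1}]$ modulo $p^s$, then by (\ref{Frob})
the same holds for $f$ and all $w_i$ modulo $p^{s+1}$. This proves the first
assertion, which is due to Dwork, and lets us read (\ref{Frob}) in $\EE$.

(1) The numbers $m,\mu,\nu$ of Proposition \ref{local} are the orders of
$H,B,H_2$ at $\lam$. They are less than $p$ by Lemma \ref{degree}, since
$d_1+d_2<3p/N\leq p$. So the proposition applies.

(2) We now expand in $z=1/x$, for which $\sigma(z)=z^p$ and $\theta$ does
not increase poles. Put $h=z^{d_1}f$, which is a unit of $\FF_p[[z]]$
modulo $p$. Then $w_{l+1}=\theta w_l+w_1w_l$, and
\begin{equation}\label{infty}
h=\sum_{r<p}z^{d_1-r}\Big(\frac{Q_r(\theta)F}{F}\Big)^\sigma,\qquad
w_1=d_1+\frac{\theta h}{h}+pw_1^\sigma.
\end{equation}
Every $Q_r$ is constant modulo $p$. By (\ref{factor}), $Q_r$ is divisible by
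$T+1/N$ for $r>d_1$, and by $p^2$ for $r>d_2$. For $d_1<r\leq d_2$ it is
congruent modulo $p^2$ to $p(T+1/N)$ times a constant unit.

Suppose $p\equiv1\pmod N$, so that $d_1=(p-1)/N$. Assume that
$w_1\in-1/N+z\ZZ_p[[z]]$ modulo $p^s$, which holds for $s=1$. Then
$(Q_r(\theta)F/F)^\sigma$ lies in $Q_r(-1/N)+z^p\ZZ_p[[z]]$ modulo
$p^{s+1}$. So $h$ has no pole modulo $p^{s+1}$. As $d_1-p/N=-1/N$, the
second equation in (\ref{infty}) gives the assumption for $s+1$.

Otherwise put $u_s=(d_2-d_1)[s]$. Assume that $\pol_a(w_1+1/N)=\pol_a(h)=u_a$
for $a<s$. This holds for $s=1$, because $Nd_1+1<p$. Since
$u_a+u_c<u_{a+c}$ for $a,c\geq1$, we get $\pol_a(w_l)\leq u_a$ for all $l$
and all $a<s$. Consider the sum in (\ref{infty}) modulo $p^{s+1}$. The terms
with $r\leq d_1$ or $r>d_2$ have poles of order at most $pu_{s-1}$. The
others have poles of order exactly $r-d_1+pu_{s-1}$. Hence
$\pol_s(h)=u_s$. As $p\nmid u_s$, the strict inequalities above give
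$\pol_s(\theta h/h)=u_s$. Finally $\pol_s(pw_1^\sigma)<u_s$, so
$\pol_s(w_1+1/N)=u_s$.
\qed

\noindent{\em Remark.}
If $H_2(\lam)\neq0$, then $\lam$ is a simple root and $B(\lam)\neq0$. The
pole of $f$ then has order $p^s+2(p+\dots+p^{s-1})$. By Proposition
\ref{Stepanov} below, for fixed $n\geq4$ this is the case at all but $o(p)$
roots of $H$. At every root the orders grow exponentially in $s$. So the
Laurent series of $f$ diverges everywhere in the open residue disc of
$\lam$.

\section{Values of the unit root}

We now determine $\Gamma_1$ for every prime $p\nmid N$.

\begin{Thm}\label{values}
If $p<N$, then $\Gamma_1=1+N!\,\ZZ_p$. If $p>N$, then
$\Gamma_1=(\ZZ_p^\times)^{m_H}$, where $m_H$ is the greatest common divisor
of the multiplicities of the roots of $H$. In both cases the unit roots of
the $V_t$, $t\in U(\FF_{p^r})$, lie in $\Gamma_1$, and they become
equidistributed for its Haar measure as $r\to\infty$.
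\end{Thm}

\pf
By (\ref{Yu}), $\rho_1$ is the pullback of $\rho_f$ under $x=t^{-N}$. Since
$f$ is a power series with $f(0)=1$, the character $\rho_f$ is unramified at
$x=0$ and trivial on the Frobenius there. So its arithmetic and geometric
images agree. The covering $x=t^{-N}$ is totally ramified at $x=0$, so it
does not change these images. Equidistribution now follows from the
Chebotarev density theorem, and it remains to find the image of $\rho_f$.

Let $p>N$. Then $H$ has a root, and Proposition \ref{local}(iii) shows that
the image contains $1+p\ZZ_p$. Modulo $p$ it is the group of $m_H$-th powers,
by Kummer theory.

Let $p<N$, and put $c=v_p(N!)\geq1$. If $S(r)$ is the sum of the $p$-adic
digits of $r$, then $S(Nr)\leq S(N)S(r)$. Hence
\[ v_p(a_r)=\frac{NS(r)-S(Nr)}{p-1}\geq cS(r). \]
Also $a_{bp}/a_b\equiv1\pmod p$ by the theorems of Wilson and Fermat. So
modulo $p^{c+1}$,
\[ F\equiv1+a_1\sum_{j\geq0}x^{p^j},\qquad f\equiv1+a_1x,\qquad
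   \pi_\lam\equiv1+a_1{\rm Tr}_{\FF_q/\FF_p}(\lam). \]
Thus the image lies in $1+p^c\ZZ_p$ but not in $1+p^{c+1}\ZZ_p$. This
determines it, unless $p=2$ and $c=1$.

In that case $N=3$. For $t\in\FF_8\setminus\FF_2$, the cubic $V_t$ is an
ordinary elliptic curve over $\FF_8$ with a rational point of order three.
Its trace of Frobenius is odd, divisible by $3$, and at most $5$ in absolute
value. So $\pi_\lam\equiv\pm3\pmod8$. Both signs occur, because
${\rm Tr}(\lam)$ takes both values. Two such elements generate
$\ZZ_2^\times$ topologically.
\qed

\noindent{\em Example.}
Take $n=6$ and $p=17$, and put $y=x/7^7$. Then
\[ H=1+7!\,y+\frac{14!}{2^7}\,y^2=1+8y+16y^2=(1+4y)^2. \]
So every unit root in this family is a square in $\ZZ_{17}$.

\section{Higher slopes and the method of Stepanov}\label{Sec_Step}

In this section $n$ is fixed and $p$ is sufficiently large. In particular
(M1) holds over $\ZZ_p$. Implied constants depend only on $n$.

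\sub{(a) The Frobenius modulo $p$}

Let $e_0,\dots,e_{n-1}$ be the basis of $\MM$ with
$\langle e_i,\nabla^l\eta\rangle=\delta_{il}$. Then $\Fil^i$ is spanned by
$e_i,\dots,e_{n-1}$. By (M1),
\[ \nabla e_i=-e_{i-1}-q_ie_{n-1},\qquad e_{-1}=0, \]
where $L/(1-x)=\theta^n-\sum q_i\theta^i$. Modulo $p$, put
$v_i=\sum_{l<n}v_{li}e_l$, and let $C_j$ be the span of
$v_0,\dots,v_{j-1}$. Lemma \ref{degree}(ii) says that
\[ \nabla v_i=-v_{i-1}\quad(0\leq i<n),\qquad v_{-1}=0. \]
Let $\phi$ be the crystalline Frobenius for the lifting $t\mapsto t^p$. By
Mazur's theorem \cite{Mazur}, $\phi(\Fil^i)\subset p^i\MM$. We write
$\phi(e_i)=p^i\tilde v_i$.

\begin{Lemma}\label{flag}
Modulo $p$ we have $\tilde v_i-v_i\in C_i$ and $C_j^\perp=C_{n-j}$. The
$v_i$ form a basis at every point of $\TT_k$.
\end{Lemma}

\pf
The $v_i$ are independent over $k(t)$, because $H_n\neq0$. The $p$-curvature
$\psi=\nabla^p-\nabla$ is $k(t)$-linear, and $\psi v_i=v_{i-1}$. Hence the
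$C_j=\ker\psi^j$ are the only $\nabla$-stable subspaces. This gives
$C_j^\perp=C_{n-j}$.

From $\nabla\phi=p\phi\nabla$ we get $\nabla\tilde v_i=-\tilde v_{i-1}$
modulo $p$. So $\psi\tilde v_i=\tilde v_{i-1}$, and $\tilde v_0$ is a
multiple of $v_0$. The $e_0$-coordinate of $\tilde v_0$ is the Hasse-Witt
invariant of $V_t$ in the basis dual to $\eta$. This is $t^{1-p}$ times the
coefficient of $(X_1\cdots X_N)^{p-1}$ in $\Dw_t^{p-1}$, which equals $H$
(\cite{Yu}, Lemma 4.1). Thus $\tilde v_0=v_0$, and therefore
$\psi^i(\tilde v_i-v_i)=0$.

Finally, the identity
$\langle\phi a,\phi b\rangle=p^{n-1}\langle a,b\rangle^\sigma$ shows that
the determinant of the $\tilde v_i$ is a unit. Modulo $p$ it equals the
determinant of the $v_i$.
\qed

For $\lam\in k\setminus\{0,1\}$, let $O_j$ be the set of those $o$ for which
the fibre of $C_j$ at $\lam$ meets $\Fil^o\setminus\Fil^{o+1}$. It has $j$
elements, and $O_j\subset O_{j+1}$. For $1\leq j\leq g$, call $\lam$ a
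{\em good root} of $H_j$ if $H_j$ is the only one of $H_1,\dots,H_g$ that
vanishes at $\lam$. The case $j=1$ of the following formula is due to Ogus
\cite{Ogus}.

\begin{Lemma}\label{order}
We have $\ord_\lam H_j=\sum_{o\in O_j}o-\binom j2=\ord_\lam H_{n-j}$. If $n$
is odd, then $\ord_\lam H_g$ is even. A good root of $H_j$ is double if
$n=2j+1$, and simple otherwise.
\end{Lemma}

\pf
Put $z=x-\lam$, and expand $(x/\lam)^\ve$ in $k[\ve][z]$ modulo $z^p$. The
first $n$ coefficients of $(x/\lam)^\ve\sum v_i\ve^i$ with respect to $\ve$
are horizontal modulo $z^{p-1}$. They define the same flag and the same
minors $H_j$ as the $v_i$. The coordinates of a horizontal vector are
$y,\theta y,\theta^2y,\dots$ for some $y$. So modulo $z^{p-n}$, $H_j$ is the
Wronskian of $j$ power series, and $O_j$ is the set of orders of vanishing
in their span. These orders are less than $n$, and the Vandermonde
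determinant gives the first equality.

Since $C_{n-j}=C_j^\perp$, the set $O_{n-j}$ is the complement of
$\{n-1-o:o\in O_j\}$. This gives the second equality. If $n=2g+1$, it also
shows that $O_g$ consists of one element from each pair $\{o,2g-o\}$ with
$o<g$. So $\ord_\lam H_g$ is even.

At a good root, $O_i=\{0,\dots,i-1\}$ for $i\neq j,n-j$. Thus
$O_j=\{0,\dots,j-2,o\}$ with $o\geq j$. If $n\neq2j+1$, then
$O_j\subset O_{j+1}$ forces $o=j$. If $n=2j+1$, then $O_j\subset O_{j+2}$
and parity force $o=j+1$.
\qed

\sub{(b) Existence of good roots}

The substitution $(t,X_1)\mapsto(\zeta t,\zeta^{-1}X_1)$, $\zeta\in\mu_N$,
fixes $\eta$. So the pairing, like the connection, is defined over $\QQ(x)$
in the basis $e_i$. The Hodge flag is self-dual. By a change of basis over
$\QQ(x)$ that preserves this flag, we can make the pairing a scalar function
times a constant antidiagonal form $J$. After twisting by the square root of
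that function, the equation for horizontal sections becomes $dY/dx=AY$ with
$A\in{\rm Lie}(G)\otimes\QQ(x)$. By (M2) its differential Galois group is
$G$. The twist does not change the $\nabla$-stable subspaces.

Let $\mathcal X$ be the variety of complete flags that are self-dual for
$J$. It is the flag variety of $G$, of dimension $g^2$. The conditions
$C_j\cap\Fil^j\neq0$, $1\leq j\leq g$, define its $g$ Schubert divisors
$D_j$, which are irreducible and distinct. Embed $\mathcal X$ by the
products of the Pl\"ucker coordinates of $C_1,\dots,C_g$, and let
$\bigoplus S_d$ be its homogeneous coordinate ring. In characteristic zero,
$S_d$ is an irreducible representation of $G$ by the Borel-Weil theorem.

Let $\Delta\in\ZZ[x]$ be a common denominator of $A$. Let $\delta$ be the
derivation of $\bigoplus S_d[x]$ induced by $\delta x=\Delta$ and
$\delta Y=\Delta AY$. It raises the degree in $x$ by $O(1)$.

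The flag $C_\bullet$ defines a map $\PP^1_k\to\mathcal X_k$. Write it as a
vector $y(x)$ of coprime polynomials; their degrees are $O(p)$. Since the
flag is $\nabla$-stable and $y$ has no zeros, $\Delta y'=\Delta Ay+by$ for
some $b\in k[x]$, where $A$ acts on the ambient space of the embedding. For
$P\in S_d\otimes k[x]$, put $P^*=P(x,y(x))$. Then
\begin{equation}\label{ev}
(\delta P)^*=\Delta\cdot(P^*)'-d\,b\,P^*.
\end{equation}

\begin{Lemma}\label{nonzero}
Fix $d$ and $D$, and let $p$ be large in terms of $n,d,D$. Then $P^*\neq0$
for every nonzero $P\in S_d\otimes k[x]$ of degree at most $D$ in $x$.
\end{Lemma}

\pf
Let $R=\dim S_d$. The differential module $S_d\otimes\CC(x)$ is irreducible.
So over $\CC$ the elements $P,\delta P,\dots,\delta^{R-1}P$ form a basis of
it whenever $P\neq0$. The vanishing of their determinant is a system of
homogeneous equations over $\QQ$ in the finitely many coefficients of $P$.
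By the Nullstellensatz, this system has no nonzero solution in $k$ for large
$p$. If $P^*=0$, then (\ref{ev}) shows that every element of $S_d$ vanishes
at $y$, which is absurd.
\qed

\begin{Prop}\label{Stepanov}
For $1\leq j\leq g$, the polynomial $H_j$ has $\gg p$ distinct roots. For
$1\leq i<j\leq g$, the polynomials $H_i$ and $H_j$ have $o(p)$ common roots.
In particular each of $H_1,\dots,H_g$ has a good root.
\end{Prop}

\pf
(a) Let $Z$ be the number of roots of $H_j$ other than $1$, counted with
multiplicity. The section $v_0\wedge\dots\wedge v_{j-1}$ is horizontal, so
$H_j$ and $\theta H_j$ are two of its Pl\"ucker coordinates in the basis
$e_i$. These two coordinates are not proportional on $\mathcal X$ over
$\QQ(x)$. Otherwise the first would span a stable line in the module of
Pl\"ucker coordinates of isotropic $j$-planes, which is irreducible of rank
greater than one. The rational function $\theta H_j/H_j$ has degree at most
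$Z+1$. Clearing denominators, and multiplying by fixed nonzero coordinates
of the other $C_i$, we obtain a nonzero $P\in S_1\otimes k[x]$ of degree
$Z+O(1)$ with $P^*=0$. By Lemma \ref{nonzero}, $Z\to\infty$ with $p$.

Next, $H_j$ is annihilated by the reduction of the minimal operator of
$\eta\wedge\dots\wedge\nabla^{j-1}\eta$. This operator is Fuchsian with
rational exponents. So $\ord_1H_j$ is congruent modulo $p$ to one of
finitely many fixed rational numbers. By Lemma \ref{degree} the same holds
for $\deg H_j$. Thus there is a fixed $M\geq1$ such that $MZ$ is congruent
modulo $p$ to a bounded integer. As $Z\to\infty$, we get $MZ\geq p-O(1)$.
By Lemma \ref{order}, each of these roots has multiplicity at most $n^2$.

(b) Let $I$ be the ideal of $D_i\cap D_j$, which has codimension at least
two. Fix a large $d$, and let $K\leq d^2$. We look for $P\in S_d[x]$, with
rational coefficients and of degree at most $d^2$ in $x$, such that
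\[ \delta^lP\in I[x]\qquad(0\leq l<K). \]
There are $\gg d^{\,g^2+2}$ unknowns and $O(K\cdot d^2\cdot d^{\,g^2-2})$
linear conditions. So there is a nonzero solution with $K\gg d^2$.

Let $p$ be large in terms of $d$. Then $P^*$ is nonzero by Lemma
\ref{nonzero}, and it has degree $O(dp)$. With $O(1)$ exceptions, a common
root $\lam$ of $H_i$ and $H_j$ satisfies $\Delta(\lam)\neq0$ and
$y(\lam)\in D_i\cap D_j$. By (\ref{ev}), $P^*$ vanishes at such a point to
order at least $K$. So there are $O(p/d)$ common roots, and $d$ was
arbitrary.
\qed

\sub{(c) The monodromy group}

\begin{Thm}\label{Igusa}
There is a constant $p_0(n)$ such that the following holds for
$p\geq p_0(n)$. If $n$ is odd and $(-1)^g(g+1)$ is a square modulo $p$, then
$\Gamma$ is the group of all $g$-tuples of $p$-adic units whose product is a
square. In all other cases $\Gamma$ is the group of all $g$-tuples of
$p$-adic units. The tuples $(\rho_1(t),\dots,\rho_g(t))$,
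$t\in U(\FF_{p^r})$, lie in $\Gamma$ and become equidistributed in it as
$r\to\infty$.
\end{Thm}

\pf
Let $1\leq j\leq g$, and put $\phi_j=p^{-j(j-1)/2}\wedge^j\phi$. Number the
standard basis $E_0,E_1,\dots$ of $\wedge^j\MM$ so that
\[ E_0=e_0\wedge\dots\wedge e_{j-1},\qquad
   E_1=e_0\wedge\dots\wedge e_{j-2}\wedge e_j, \]
and write $\phi_j(E_l)=\sum_i\Phi_{il}E_i$. Then $\Phi_{il}$ is divisible by
$p$ for $l=1$ and by $p^2$ for $l\geq2$. By Lemma \ref{flag} and the
Desnanot-Jacobi identity for the matrix of the $\tilde v_i$,
\begin{equation}\label{DJ}
\Phi_{00}\equiv H_j,\qquad
\frac{\Phi_{00}\Phi_{11}-\Phi_{01}\Phi_{10}}{p}\equiv H_{j-1}H_{j+1}\pmod p.
\end{equation}

Where $H_j$ is invertible, $\phi_j$ has a horizontal unit root line
(\cite{Katz_Dwork}, 4.1). It is spanned by a vector $\omega=\sum w_lE_l$
with $w_0=1$. Write $\phi_j\omega=f_j\omega$. Then $f_j\equiv H_j\pmod p$ and
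$\rho_{f_j}=\rho_1\cdots\rho_j$. The coefficient of $E_0$ shows that
$\nabla\omega=-w_1\omega$. So $\nabla\phi_j=p\phi_j\nabla$ gives
$w_1=\theta f_j/f_j+pw_1^\sigma$, and (\ref{Frob}) holds for $f_j$.

Take a point of $\TT_k$ above a good root of $H_j$. The characters
$\rho_{f_i}$ with $i\leq g$, $i\neq j$, are unramified there. By (\ref{DJ})
and Lemma \ref{order}, Proposition \ref{local} applies to $f_j$, with
$(m,\nu)=(2,2)$ if $n=2j+1$ and $(m,\nu)=(1,0)$ otherwise. So in the
coordinates $(\rho_{f_1},\dots,\rho_{f_g})$, the group $\Gamma$ contains the
$m$-th powers in the $j$-th factor. This determines $\Gamma$ for even $n$.

For odd $n$, it shows that $\Gamma$ contains all tuples whose product is a
square. The roots of $H_g$ other than $1$ have even multiplicity. If
$\deg H_g$ is odd, then $H_g(t^{-N})$ has a zero of odd order at $t=1$. So
$\rho_{f_g}$ takes a nonsquare value on $\pi_1(U_k)$. If $\deg H_g$ is even,
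then $H_g$ is a square in $\FF_p[x]$, because $H_g(0)=1$. So $\rho_{f_g}$
takes only square values on $\pi_1(U)$.

It remains to find the parity of $\deg H_g=d_1+\dots+d_g$ when $N=2g+2$.
Counting the lattice points $(i,l)\in[1,g]\times[1,\frac{p-1}2]$ on each
side of the line $ip=lN$, we get
\[ \deg H_g+\sum_{l=1}^{(p-1)/2}\Big\lfloor\frac{2(g+1)l}{p}\Big\rfloor
   =g\,\frac{p-1}2. \]
By Eisenstein's form of Gauss's lemma, the sum over $l$ is even exactly when
$g+1$ is a square modulo $p$. So $\deg H_g$ is even exactly when
$(-1)^g(g+1)$ is a square modulo $p$.

In every case $\pi_1(U)$ and $\pi_1(U_k)$ have the same image, and
equidistribution follows from Chebotarev's theorem.
\qed

\noindent{\em Remark.}
The functions $f_j$ play the role of $f$ for the product of the first $j$
eigenvalues. Proposition \ref{local}(ii) gives their poles as well. At a
good root of $H_j$, with $n\neq2j+1$, the order modulo $p^{s+1}$ is again
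$p^s+2(p+\dots+p^{s-1})$.

\section{Open image and the method of transcendence}\label{Sec_open}

Now $p$ is any prime not dividing $N$. By (M3) the numbers
$\rho_i(t)\in\ZZ_p^\times$ are algebraic. We use the $p$-adic theorem of
Waldschmidt and Masser (\cite{Wald}; see \cite{Das}, Theorem 1.6 and the
$p$-adic version proved there), in the following weak form.
\begin{enumerate}
\item[(WM)] Let $M$ be an $a\times b$ matrix of $p$-adic logarithms of
algebraic numbers. If its rank is less than $ab/(a+b)$, then there are
nonzero $c\in\ZZ^a$ and $c'\in\ZZ^b$ with $\sum c_iM_{il}c'_l=0$.
\end{enumerate}

\begin{Lemma}\label{indep}
Let $K\subset\bar\QQ_p$ be a number field. There is a closed point $t\in U$
such that $\prod_{i=1}^g\rho_i(t)^{c_i}\notin K$ for every nonzero
$c\in\ZZ^g$.
\end{Lemma}

\pf
Choose a large prime $\ell$ that splits completely in $K$, and embed
$\bar\QQ$ into $\bar\QQ_\ell$. Then $K\subset\QQ_\ell$. The pairing on the
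$\ell$-adic realization of $\MM$ is alternating, or unimodular of odd rank,
so $G$ is split over $\QQ_\ell$. Its Lie algebra is absolutely simple. So by
(M2), the geometric monodromy group contains an open subgroup of
$G(\QQ_\ell)$.

Let $E/\QQ_\ell$ be unramified of degree $2g$. Let $\tau$ generate its Galois
group, and let $b$ generate a normal basis. Put
$\beta_i=\tau^{i-1}(b-\tau^gb)$ for $1\leq i\leq g$. The set
$\{\pm\beta_i\}$ is Galois stable, and $1,\beta_1,\dots,\beta_g$ are linearly
independent over $\QQ_\ell$. As $G$ is split, the Kostant section provides
$\xi\in{\rm Lie}(G)(\QQ_\ell)$ whose nonzero eigenvalues are the
$\pm\beta_i$. After multiplying $b$ and $\xi$ by a power of $\ell$, the
element $\exp\xi$ lies in the monodromy group and has distinct eigenvalues.

By Chebotarev's theorem, there are closed points $t\in U$ with a Frobenius
element arbitrarily close to $\exp\xi$. By Hensel's lemma such an element has
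eigenvalues $y_i\in E$ close to $\exp\beta_i$. Its multiplier $q^{n-1}$ is
close to $1$, so the eigenvalue $q^{n-1}/y_i$ is close to $\exp(-\beta_i)$.
Linear independence is an open condition, so we may assume that
$1,\log y_1,\dots,\log y_g$ are independent over $\QQ_\ell$. Up to order,
inversion and powers of $q$, the $y_i$ are $\rho_1(t),\dots,\rho_g(t)$. Hence
no nontrivial monomial in the $\rho_i(t)$ lies in $\QQ_\ell$.
\qed

\begin{Thm}\label{open}
For every $n\geq2$ and every prime $p\nmid n+1$, the group $\Gamma$ is open
in the product of $g$ copies of $\ZZ_p^\times$.
\end{Thm}

\pf
Fix a closed point $t_0\in U$. Choose $t_1,\dots,t_{g^2}$ successively by
Lemma \ref{indep}, each time taking for $K$ the field generated by the values
of the $\rho_i$ at the earlier points. Put
\[ \gamma_{il}=\rho_i(t_l)^{\deg t_0}\,\rho_i(t_0)^{-\deg t_l}
   \qquad(1\leq i\leq g,\ 1\leq l\leq g^2). \]
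Each column of this matrix is the image of an element of degree zero in
$\pi_1(U)$, so it lies in $\Gamma$.

Suppose that the matrix $(\log\gamma_{il})$ has rank at most $g-1$. Since
$g-1<g^3/(g+g^2)$, the theorem (WM) gives nonzero $c$ and $c'$ such that
$\prod\gamma_{il}^{c_ic'_l}$ is a root of unity. After scaling $c$, this
product equals $1$. Take the largest $l$ with $c'_l\neq0$. Then a nontrivial
monomial in the $\rho_i(t_l)$ lies in the field generated by the earlier
values, contrary to the choice of $t_l$.

So the rank is $g$. The closed subgroup $\log\Gamma$ therefore spans
$\QQ_p^g$, and $\Gamma$ is open.
\qed

\end{document}
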